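\documentclass[twocolumn,aps,pra,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dya}[1]{|#1\rangle\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Classical Cost of Semi-Quantum Secret Sharing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much classical information is needed to turn a ramp quantum secret sharing scheme into a perfect one with the same access structure. For a stabilizer code with $k$ encoded qudits, we show that the minimum key per secret equals the largest number of independent logical operators available to a single unauthorized set. This can be half of the length previously stated to be optimal, and an explicit twirl built from a rank-metric code attains it with perfect security. The stabilizer code itself can be used to distribute the key. With one qudit per player, classical shares of $4k-2$ dits always suffice, whatever the number of players, and no smaller bound holds for all codes. For every admissible threshold we obtain a scheme with the smallest possible quantum shares whose classical shares meet the bound of Fortescue and Gour. Finally, we determine the optimal key rate of an arbitrary, non-stabilizer encoding when a vanishing error in diamond norm is allowed.
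\end{abstract}

\maketitle

\section{Introduction\label{sct1}}

Secret sharing, which goes back to Shamir \cite{Shamir} and Blakley \cite{Blakley}, lets a dealer split a secret among $n$ players so that only designated \emph{authorized} sets can rebuild it. In its quantum version \cite{HBB,CGL,Gottesman} the secret is a quantum state. A scheme is \emph{perfect} if every unauthorized set learns nothing, and then every share that matters is at least as large as the secret \cite{Gottesman}. \emph{Ramp} schemes \cite{Ogawa} have smaller shares, but they leak part of the secret to some \emph{intermediate} sets. The leak can be closed by encrypting the secret with a classical key and sharing the key as well \cite{NMI,FG}. The result is called a semi-quantum, or hybrid, scheme. Its classical cost has two parts: the length of the key, and the size of the classical shares sent to the players.

Gheorghiu \cite{Gheorghiu} gave a systematic construction for stabilizer codes that encode $k$ qudits into one qudit per player. The dealer twirls away the group generated by the logical operators visible to intermediate sets. If this group has $r$ symplectic pairs of generators and $s$ isotropic ones, the key has $2r+s\leqslant 2k$ dits, and this length is stated to be optimal. The key is then distributed by a general-purpose classical scheme \cite{BL}, whose shares can be exponentially large.

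Fortescue and Gour \cite{FG} proved a lower bound on the combined quantum and classical size of a share. They saw that it can be met by letting unauthorized sets learn a useless part of the key. They did so for $(n,n)$ thresholds and for $(n-1,n)$ thresholds with specific values of $n$, and left other thresholds and general access structures open. Sun \cite{Sun} found optimal share sizes in several cases of a different model, where each share is either classical or quantum. Recent hybrid constructions still use a full Pauli key together with a perfect classical scheme \cite{Li,Ganguly}.

We start from the observation that an unauthorized set sees only its own logical operators. The dealer must therefore erase a \emph{union} of groups, which may be much smaller than the group they generate. Let $\mu$ be the largest number of independent logical operators visible to one unauthorized set. We prove the following.
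\begin{enumerate}
\item The optimal key per secret is exactly $\mu$. It is attained with perfect security on a finite block of secrets (Theorem~\ref{thm1}). One always has $\mu\leqslant\min\{2r+s,2k-1\}$. For the $[[4,2,2]]_2$ code even a single secret needs only 2 key bits, whereas $2r+s=4$. The optimality statement of \cite{Gheorghiu} therefore does not hold in general.
\item With one qudit per player, classical shares of $4k-2$ dits suffice for every stabilizer code, even for a single secret. This is the exact worst-case value (Theorem~\ref{thm2}).
\item The Fortescue--Gour bound is met, with the smallest possible quantum shares, for every admissible threshold. This gives the whole trade-off between total quantum and total classical communication (Theorem~\ref{thm3}).
\item For an arbitrary encoding, the optimal key rate with vanishing error is again $\mu$, now read as a mutual information (Theorem~\ref{thm4}). Going beyond stabilizer encodings was posed as a problem in \cite{Gheorghiu}.
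\end{enumerate}

The article proceeds as follows. Section~\ref{sct2} fixes the notation and the model, and Sec.~\ref{sct3} gives the basic lower bound. The construction is in Sec.~\ref{sct4}. We determine share sizes in Sec.~\ref{sct5} and treat general encodings in Sec.~\ref{sct6}. Examples follow in Sec.~\ref{sct7}, and open questions in Sec.~\ref{sct8}.

\section{Preliminary definitions and notation\label{sct2}}

\subsection{Encodings and their leakage}

Throughout, $D$ is a prime, and logarithms and entropies are in base $D$. An \emph{encoding} is a channel from a secret of dimension $d\geqslant2$ to finite-dimensional systems $Q_1,\ldots,Q_n$, from which the secret can be recovered. We put $k=\log d$. For a set $S$ of players, $Q_S$ is their joint system, $\NC_S$ is the channel from the secret to $Q_S$, and $\bar S$ is the complement of $S$.

Let the secret be maximally entangled with a reference $R$. The \emph{leakage} to $S$ is
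\begin{equation}
f(S)=I(R:Q_S).
\end{equation}
The set $S$ can recover the secret if and only if $f(S)=2k$ \cite{SN}. Such sets form the access structure $\AC$. The sets with $f(S)=0$, for which $\NC_S$ is a constant channel, form the forbidden structure $\FC$. The remaining sets form the intermediate structure $\IC$. We define
\begin{equation}
\mu=\max_{S\notin\AC}f(S),\qquad \Delta=2k-\mu>0 .
\end{equation}
A player $i$ is \emph{important} if $S\cup\{i\}\in\AC$ for some $S\notin\AC$. At least one player is important.

\subsection{Stabilizer codes and information groups}

Let $X$ and $Z$ be the qudit Pauli operators, with $XZ=\omega ZX$ and $\omega=\mathrm{e}^{2\pi\mathrm{i}/D}$. To a label $v=(x,z)\in\ZZ_D^{2N}$ we attach the operator $P(v)=X^xZ^z$ on $N$ qudits. Then
\begin{equation}\label{eqn:comm}
P(v)P(v')P(v)^\dagger=\omega^{[v,v']}P(v'),
\end{equation}
where $[v,v']=x\cdot z'-z\cdot x'$. The symbol $\perp$ refers to this form.

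Consider an $[[N,k]]_D$ stabilizer code with a Clifford encoding isometry $V$. The labels of its stabilizer form a subspace $\Sigma\subseteq\Sigma^\perp$. Let $L=\ZZ_D^{2k}$ be the space of labels on the secret. There is a linear surjection
\begin{equation}
\ell:\Sigma^\perp\to L,\qquad P(v)V\propto VP(\ell(v)),
\end{equation}
which has kernel $\Sigma$ and preserves the form.

Player $i$ holds $n_i$ of the $N$ carriers. The setting of \cite{Gheorghiu} is $n_i=1$. Let $E_S$ be the space of labels supported on the carriers of $S$. The \emph{information group} of $S$ \cite{GLG,Gheorghiu}, written without phases, is the subspace
\begin{equation}
G(S)=\ell(\Sigma^\perp\cap E_S)\subseteq L .
\end{equation}
The following facts are known \cite{GLG,BT,YC,Ganguly}. We recall their short proofs.

\begin{lemma}\label{lma1}
For every set $S$ of players,
(i) $\NC_S(P(g))\neq0$ if and only if $g\in G(S)$;
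(ii) $G(\bar S)=G(S)^\perp$;
(iii) $f(S)=\dim G(S)$.
\end{lemma}

\begin{proof}
(i) The operator $VP(g)V^\dagger$ is a combination, with nonzero coefficients, of the $P(v)$ with $\ell(v)=g$. The partial trace removes exactly the terms with $v\notin E_S$, and the others stay linearly independent.

(ii) For $v\in\Sigma^\perp$, the vector $\ell(v)$ is orthogonal to $G(S)$ exactly when $v\in(\Sigma^\perp\cap E_S)^\perp=\Sigma+E_{\bar S}$. This says that $\ell(v)\in G(\bar S)$.

(iii) In a stabilizer state, the entropy of a set of qudits is their number minus the dimension of the part of the stabilizer supported on them. Hence, with $N_S=\sum_{i\in S}n_i$,
\begin{align*}
H(Q_S)&=N_S-\dim(\Sigma\cap E_S),\\
H(RQ_S)&=k+N_S-\dim(\Sigma^\perp\cap E_S).
\end{align*}
Since $H(R)=k$, the claim follows.
\end{proof}

In this notation the key length of \cite{Gheorghiu} is
\begin{equation}\label{eqn:old}
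2r+s=\dim\sum_{S\in\IC}G(S).
\end{equation}
It exceeds $\mu$ unless one of the spaces $G(S)$ in the sum contains all the others.

\subsection{Semi-quantum completions}

A \emph{completion} of an encoding, with block length $m$, consists of finite random variables $(K,C_1,\ldots,C_n)$, independent of the secrets, and of unitaries $U_K$ on $m$ secrets. The dealer applies $U_K$, encodes each of the $m$ systems, and sends $C_i$ to player $i$ along with the quantum shares. Every $S\in\AC$ must be able to compute the key $K$ from $C_S=(C_i)_{i\in S}$, and so recovers the secrets exactly.\footnote{This requirement loses nothing. Identify keys whose unitaries agree up to a phase. A proper mixture of distinct unitary channels cannot be reversed, so exact recovery forces $C_S$ to determine $K$.}

Let $\MC_S$ be the channel from the $m$ secrets to all the quantum and classical shares of $S$. We call $S$ \emph{$\epsilon$-hidden} if $\|\MC_S-\RC\|_\diamond\leqslant\epsilon$ for some constant channel $\RC$, and \emph{hidden} if $\epsilon=0$. The secrets may thus be entangled with each other and with the adversary. A completion is \emph{perfect} if every $S\notin\AC$ is hidden.

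The \emph{key rate} is $H(K)/m$, and the \emph{share rate} of player $i$ is $c_i=H(C_i)/m$. In our stabilizer constructions each of these variables is uniform on a vector space over $\ZZ_D$, so its entropy is its length in dits. The scheme of \cite{Gheorghiu} is a perfect completion with $m=1$.

\section{Bounding the classical cost\label{sct3}}

A set is hidden only if its uncertainty about the key is at least as large as the leakage to it. This holds for any encoding and any unitaries.

\begin{lemma}\label{lma2}
If $S$ is $\epsilon$-hidden in a completion of block length $m$, then
\begin{equation}\label{eqn:conv}
H(K|C_S)\geqslant mf(S)-\epsilon mk-\eta(\epsilon),
\end{equation}
where $\eta$ is a universal continuous function with $\eta(0)=0$.
\end{lemma}

\begin{proof}
Let the block of secrets be maximally entangled with $R$, and let $Q_S$ now stand for all $m$ quantum shares of $S$. The system $R$ is independent of $(K,C_S)$. For a fixed key, applying $U_K$ to the secrets is the same as applying $U_K^T$ to $R$. Therefore
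\begin{align}
mf(S)&=I(R:Q_SC_SK)\notag\\
&=I(R:Q_SC_S)+I(R:K|Q_SC_S)\notag\\
&\leqslant I(R:Q_SC_S)+H(K|C_S),
\end{align}
where the last step uses that $K$ is classical. The state of $RQ_SC_S$ is within trace norm $\epsilon$ of a product state with the same marginal on $R$. The continuity bound for conditional entropy \cite{Winter} then gives $I(R:Q_SC_S)\leqslant\epsilon mk+\eta(\epsilon)$. Here $\eta(\epsilon)=(1+\epsilon/2)\,h_2(\epsilon/(2+\epsilon))$, and $h_2$ is the binary entropy.
\end{proof}

Every perfect completion thus has
\begin{equation}\label{eqn:keylow}
H(K)/m\geqslant\mu .
\end{equation}
Next let $S\notin\AC$ and $S\cup\{i\}\in\AC$. Then
\[
H(C_i)\geqslant I(K:C_i|C_S)=H(K|C_S)\geqslant mf(S).
\]
Adding $n_i$ qudits raises a mutual information by at most $2n_i$, so $f(S)\geqslant2k-2n_i$. For each important player we obtain
\begin{equation}\label{eqn:sharelow}
c_i\geqslant 2k-2n_i,\qquad \mu\geqslant2k-2n_i .
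\end{equation}
The first inequality is the Fortescue--Gour bound \cite{FG}.

\section{Concealing the intermediate structure via rank-metric twirling\label{sct4}}

\subsection{Sharing the key with the code itself}

Fix a stabilizer code, integers $m$ and $t$, and a $\ZZ_D$-linear map $\Lambda:L^m\to L^t$. Extend the form $[\cdot,\cdot]$ to tuples by summing over their entries. The dealer proceeds in three steps.
\begin{enumerate}
\item Draw $v_1,\ldots,v_t$ independently and uniformly from $\Sigma^\perp$. Put $u=(\ell(v_1),\ldots,\ell(v_t))\in L^t$.
\item Let $C_i$ consist of the coordinates of $v_1,\ldots,v_t$ at the carriers of player $i$.
\item Define $K\in L^m$ by
\begin{equation}\label{eqn:key}
[K,g]=[u,\Lambda g]\quad\text{for all }g\in L^m,
\end{equation}
and apply $U_K=P(K)$ before encoding.
\end{enumerate}
Step 2 is a symplectic form of the usual way of sharing a secret with a linear code \cite{Massey}. A related correspondence between perfect stabilizer schemes and classical linear schemes appears in \cite{SongCao}.

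The key is the image of the uniform vector $u$ under the adjoint of $\Lambda$. Hence
\begin{equation}\label{eqn:cost}
H(K)=\rank\Lambda,\qquad c_i\leqslant 2n_it/m .
\end{equation}
The classical shares leak the same subspace $G(S)$ as the quantum ones. The role of $\Lambda$ is to prevent the two leaks from matching.

\begin{lemma}\label{lma3}
Every authorized set can compute $K$. A set $S$ is hidden if and only if there is no $g\neq0$ with
\begin{equation}\label{eqn:crit}
g\in G(S)^m\quad\text{and}\quad\Lambda g\in G(S)^t .
\end{equation}
\end{lemma}

\begin{proof}
Given $C_S=y$, the vectors $v_j$ are independent, and each is uniform on a coset of $\Sigma^\perp\cap E_{\bar S}$. By Lemma~\ref{lma1}(ii), $u$ is then uniform on a coset of $G(\bar S)^t=(G(S)^t)^\perp$. If $S\in\AC$ this space is zero, so $y$ determines $u$ and $K$.

By \eqref{eqn:comm} and \eqref{eqn:key},
\begin{multline}
\MC_S(P(g))=\NC_S^{\otimes m}(P(g))\\
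\otimes\sum_y p(y)\,\EE\big[\omega^{[u,\Lambda g]}\,\big|\,y\big]\dya{y}.
\end{multline}
The first factor is nonzero exactly when $g\in G(S)^m$, by Lemma~\ref{lma1}(i). The expectation is the average of a character over a coset of $(G(S)^t)^\perp$. It has modulus one if $\Lambda g\in G(S)^t$ and vanishes otherwise. Finally, the $P(g)$ with $g\neq0$ span the traceless operators, so $\MC_S$ is constant exactly when it annihilates all of them.
\end{proof}

\subsection{Hiding all unauthorized sets at once}

There may be exponentially many sets to hide, but we need not list them. For a tuple $g$ of elements of $L$, let $\rk g$ be the dimension of the span of its entries. If $S\notin\AC$ and \eqref{eqn:crit} holds, all entries of the tuple $(g,\Lambda g)$ lie in a space of dimension at most $\mu$. The completion is therefore perfect whenever
\begin{equation}\label{eqn:rank}
\rk(g,\Lambda g)>\mu\quad\text{for all }g\neq0 .
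\end{equation}

This condition asks for a code with large distance in the rank metric. We use the codes of Delsarte and Gabidulin \cite{Delsarte,Gabidulin}. Their use for secrecy against all linear observations of bounded rank is due to Silva and Kschischang \cite{SK}, in classical network coding.

Identify $L$, as a vector space over $\ZZ_D$, with the field $\FF_{D^{2k}}$. The identification need not respect the symplectic form. Choose a basis $\beta_1,\ldots,\beta_{2k}$ of $L$, and let $\CC\subseteq L^{2k}$ consist of the tuples $(F(\beta_1),\ldots,F(\beta_{2k}))$ with
\begin{equation}
F(x)=\sum_{j=0}^{\Delta-1}a_jx^{D^j},\qquad a_j\in\FF_{D^{2k}} .
\end{equation}

\begin{lemma}[\cite{Delsarte,Gabidulin}]\label{lma4}
Every nonzero word of $\CC$ has rank greater than $\mu$. Projection onto the first $\Delta$ entries is a linear bijection from $\CC$ to $L^\Delta$.
\end{lemma}

\begin{proof}
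A nonzero $F$ is $\ZZ_D$-linear and has at most $D^{\Delta-1}$ roots. Its kernel thus has dimension less than $\Delta$, and its image has dimension greater than $2k-\Delta=\mu$. In particular $F$ cannot vanish on all of $\beta_1,\ldots,\beta_\Delta$. So the map from the $\Delta$ coefficients to the first $\Delta$ entries is injective, and hence bijective.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm1}
For a stabilizer code with $\IC\neq\emptyset$, the minimum key rate of a perfect completion is $\mu$. Write $\mu/\Delta=\mu_0/\Delta_0$ in lowest terms. There are explicit perfect completions, using only Pauli operators, with
\begin{enumerate}
\item[(a)] $m=2k\Delta_0$, key rate $\mu$, and $c_i\leqslant2n_i\mu/\Delta$;
\item[(b)] $m=\Delta$ and $c_i\leqslant2n_i\mu/\Delta$;
\item[(c)] $m=1$ and $c_i\leqslant2n_i\mu$.
\end{enumerate}
In (b) and (c) the key rate is at most $2r+s$.
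\end{theorem}

\begin{proof}
The lower bound is \eqref{eqn:keylow}. In each case we give a map $\Lambda$ that satisfies \eqref{eqn:rank}, and read the costs from \eqref{eqn:cost}. Let $\mathrm{enc}:L^\Delta\to\CC$ be the inverse of the projection in Lemma~\ref{lma4}. Let $\mathrm{syn}:L^{2k}\to L^\mu$ be a linear surjection with kernel $\CC$.

(a) Take $t=2k\mu_0$, and let $\Lambda$ be the composition
\begin{equation}
L^{m}\xrightarrow{\ \mathrm{syn}^{\oplus\Delta_0}\ }L^{\mu\Delta_0}=L^{\Delta\mu_0}\xrightarrow{\ \mathrm{enc}^{\oplus\mu_0}\ }L^{t}.
\end{equation}
Let $g\neq0$. If the first map sends $g$ to zero, some block of $g$ is a nonzero word of $\CC$. Otherwise some block of $\Lambda g$ is a nonzero word of $\CC$. In both cases \eqref{eqn:rank} holds. The first map is surjective and the second is injective, so $\rank\Lambda=2k\mu\Delta_0=m\mu$. Also $t/m=\mu/\Delta$.

(b) Take $t=\mu$, and define $\Lambda$ by $\mathrm{enc}(g)=(g,\Lambda g)$.

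(c) Take $t=\mu$, let $\alpha$ generate the field $\FF_{D^{2k}}$ over $\ZZ_D$, and put
\begin{equation}\label{eqn:single}
\Lambda g=(\alpha g,\alpha^2g,\ldots,\alpha^tg).
\end{equation}
Since $\mu<2k$, the elements $g,\alpha g,\ldots,\alpha^\mu g$ are linearly independent for $g\neq0$.

To get the key rate in (b) and (c), precede $\Lambda$ by a linear projection of each entry onto the space in \eqref{eqn:old}. This leaves $\Lambda$ unchanged on $G(S)^m$ for every $S\notin\AC$, so the completion stays perfect by Lemma~\ref{lma3}. The rank is now at most $m(2r+s)$.
\end{proof}

Apart from this last optional projection, the maps $\Lambda$ depend only on $D$, $k$ and $\mu$. They remain secure if $\mu$ is replaced by any upper bound less than $2k$. A dealer who uses the bound $2k-1$ never has to compute the access structure. Once the field is given, dealing and recovering the key are linear algebra of size polynomial in $N$.

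\section{Determining the share sizes\label{sct5}}

\subsection{One qudit per player}

Let all $n_i=1$. By \eqref{eqn:sharelow}, $\mu$ is $2k-2$ or $2k-1$. The saving in key length is then at most two dits per secret, and the larger gain is in the shares.

\begin{theorem}\label{thm2}
Consider stabilizer codes with $k$ encoded qudits and one carrier per player.
\begin{enumerate}
\item[(a)] Every such code has a perfect completion with $m=1$ and $c_i\leqslant4k-2$ for all $i$.
\item[(b)] If $\mu=2k-2$, one perfect completion attains both the minimum key rate and the minimum share rate of every important player. All of them equal $2k-2$.
\item[(c)] For every $D$, $k$ and integer $\nu\geqslant2$ there is such a code for which every perfect completion, of any block length, has
\begin{equation}
\max_ic_i\geqslant\Big(1-\frac1{2\nu}\Big)(4k-2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
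If $\IC=\emptyset$, then $\mu=0$ and no classical data are needed. Otherwise (a) is Theorem~\ref{thm1}(c), and (b) follows from Theorem~\ref{thm1}(a), \eqref{eqn:keylow} and \eqref{eqn:sharelow}.

For (c) we embed a classical scheme in a stabilizer code by superdense coding, a device also used in \cite{Gottesman,Sun}. We then adapt the classical entropy argument for trees \cite{CT}.

\emph{The embedding.} Take a perfect linear classical scheme on a set $T$ of participants. That is, $\xi=(\xi_0,\ldots,\xi_\nu)$ is uniform, the secret is $\xi_0$, and participant $j$ receives a linear function $\sigma_j(\xi)\in\ZZ_D^2$. The shares of a \emph{qualified} set determine $\xi_0$, and those of any other set are independent of it. Let $\ket{\Phi}$ be the standard maximally entangled state of two qudits, put $\ket{\Phi_\sigma}=(P(\sigma)\otimes I)\ket\Phi$, and define
\begin{equation}\label{eqn:embed}
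V\ket\psi\propto\sum_\xi X_1^{\xi_0}\ket\psi\otimes\bigotimes_{j\in T}\ket{\Phi_{\sigma_j(\xi)}}_{jj'}\otimes\ket\xi .
\end{equation}
This isometry is made of stabilizer ancillas and controlled Pauli gates, so it encodes a stabilizer code. Give each carrier to a different player. Let $B$ consist of the first $k$ carriers and all the carriers $j'$.

Consider $B\cup U$ for $U\subseteq T$. Tracing out the last register makes $\xi$ classical. For $j\in U$ the pair $jj'$ is a classical record of $\sigma_j(\xi)$. For $j\notin U$ the carrier $j'$ is maximally mixed and uncorrelated with the rest. If $U$ is qualified, the players can undo $X_1^{\xi_0}$. If not, they hold the secret with its first qudit dephased in the $X$ basis. Thus
\begin{equation}\label{eqn:minor}
f(B\cup U)=\begin{cases}2k,&U\text{ qualified},\\2k-1,&\text{otherwise}.\end{cases}
\end{equation}

\emph{The classical scheme.} Let $T$ be the vertices of a comb, that is, a path $a_1,\ldots,a_\nu$ with a leaf $b_j$ attached to each $a_j$. Give $\xi_j$ to $a_j$. Give $\xi_0+\xi_j$ to $b_j$ and, if $j<\nu$, to $a_{j+1}$. Each participant has at most two dits. A set containing an edge learns $\xi_0$. Any other set sees at most one of $\xi_j$ and $\xi_0+\xi_j$ for each $j$, and so learns nothing.

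\emph{The lower bound.} Fix a perfect completion of the resulting code. Put $h(U)=H(C_U|C_B)$ and $\lambda=m(2k-1)$. Both $h$ and $U\mapsto H(C_UK|C_B)$ are monotone and submodular. The second function equals $h(U)$ when $U$ is qualified. Otherwise it is at least $h(U)+\lambda$, by Lemma~\ref{lma2} and \eqref{eqn:minor}. Hence
\begin{equation}\label{eqn:mono}
h(U')\geqslant h(U)+\lambda
\end{equation}
if $U\subset U'$ and only $U'$ is qualified. Likewise
\begin{equation}\label{eqn:subm}
h(U)+h(U')\geqslant h(U\cup U')+h(U\cap U')+\lambda
\end{equation}
if $U$ and $U'$ are qualified and $U\cap U'$ is not.

Let $A_j=\{a_1,\ldots,a_j\}$ and $W_j=\{b_1,\ldots,b_j\}$, and write unions by juxtaposition. For $2\leqslant j<\nu$, apply \eqref{eqn:subm} to $A_j$ and $\{a_j,a_{j+1}\}$. With subadditivity this gives $h(A_j)+h(a_{j+1})\geqslant h(A_{j+1})+\lambda$. Summing, and using $h(a_1)+h(a_2)\geqslant h(A_2)$, we find
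\begin{equation}\label{eqn:path}
\sum_{j=1}^\nu h(a_j)\geqslant h(A_\nu)+(\nu-2)\lambda .
\end{equation}

For $1\leqslant j\leqslant\nu$, apply \eqref{eqn:subm} to $A_\nu W_{j-1}$ and $a_jW_j$. Their intersection $a_jW_{j-1}$ contains no edge. With submodularity we get
\begin{align*}
h(A_\nu W_j)-h(A_\nu W_{j-1})+\lambda&\leqslant h(a_jW_j)-h(a_jW_{j-1})\\
&\leqslant h(W_j)-h(W_{j-1}).
\end{align*}
So $\theta_j=h(A_\nu W_j)-h(W_j)$ satisfies $\theta_{j-1}\geqslant\theta_j+\lambda$. Also $\theta_\nu\geqslant\lambda$ by \eqref{eqn:mono}. Therefore $h(A_\nu)=\theta_0\geqslant(\nu+1)\lambda$. Now \eqref{eqn:path} gives $\sum_jH(C_{a_j})\geqslant(2\nu-1)\lambda$, and (c) follows on dividing by $m\nu$.
\end{proof}

The embedding also shows how much a general-purpose classical scheme can lose. The scheme of \cite{BL}, invoked in \cite{Gheorghiu}, hands out one key-sized piece for each leaf of a monotone formula for $\AC$. The monotone \textsc{3Xor-Sat} function has a span program over $\ZZ_2$ with one row per variable, and hence a linear scheme with one bit per participant. Yet its monotone circuits have size exponential in a power of the number of variables \cite{GKRS}. Embedding this scheme by \eqref{eqn:embed}, with $k=1$, gives $n$-qubit codes for which any such formula has $2^{n^{\Omega(1)}}$ leaves. For the same codes Theorem~\ref{thm2}(a) sends two bits to each player.

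\subsection{Threshold schemes}

We now optimize the quantum encoding too. A general hybrid scheme is any channel from a secret of dimension $d$ to quantum systems $Q_i$ and classical registers $C_i$. Its communication per player, relative to the size of the secret, is
\begin{equation}
r_Q=\frac{\sum_i\log\dim Q_i}{n\log d},\qquad r_C=\frac{\sum_i\log|C_i|}{n\log d},
\end{equation}
where $|C_i|$ is the alphabet size. In a perfect $(q,n)$ threshold scheme, any $q$ players recover the secret and any $q-1$ learn nothing. No-cloning requires $2q>n$.

\begin{theorem}\label{thm3}
Let $n/2<q\leqslant n$ and $w=2q-n$. The closure of the set of pairs $(r_Q,r_C)$ of perfect hybrid $(q,n)$ threshold schemes is given by
\begin{equation}
r_Q\geqslant1/w,\qquad r_C\geqslant0,\qquad2r_Q+r_C\geqslant2 .
\end{equation}
The corner $(1/w,\,2-2/w)$ is attained exactly, with equal shares, using qudits of any prime dimension $D$.
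\end{theorem}

\begin{proof}
The third inequality is the bound of \cite{FG}. For a set $S$ of $q-1$ players and $i\notin S$,
\begin{align*}
2\log d&=I(R:Q_iC_i|Q_SC_S)\\
&\leqslant2\log\dim Q_i+\log|C_i| .
\end{align*}

The first inequality follows from the entropic proof of the quantum Singleton bound \cite{CerfCleve}. Split the players into sets $T,Y,Y'$ of sizes $w$, $n-q$ and $n-q$, and let $C$ denote all classical shares. Both $TY$ and $TY'$ are authorized, so
\[
H(R|Q_TQ_YC)=H(R|Q_TQ_{Y'}C)=-\log d .
\]
Weak monotonicity, applied for each value of $C$, gives $H(R|Q_YC)\geqslant\log d$. Hence
\[
2\log d\leqslant I(R:Q_T|Q_YC)\leqslant2\log\dim Q_T .
\]
Averaging over $T$ gives $r_Q\geqslant1/w$.

For the corner, take a field of size $D^e\geqslant2q-1$ and the polynomial ramp scheme of \cite{Ogawa}. This is the CSS code of two nested Reed--Solomon codes of length $n$ and dimensions $n-q$ and $q$. Viewing each symbol as $e$ qudits makes it a stabilizer code with $n_i=e$ and $k=ew$ \cite{AK}.

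The two classical codes are MDS, and so are their duals, which have the same two dimensions. In an MDS code of dimension $j$, the words supported on $S$ form a space of dimension $\max\{0,|S|-n+j\}$. Counting $X$ and $Z$ operators separately, we get
\begin{equation}
f(S)=2e\max\{0,|S|-n+q\}\quad\text{for }|S|\leqslant q .
\end{equation}
So $\AC$ is the threshold structure, $\mu=2e(w-1)$ and $\Delta=2e$. If $w=1$ the scheme is already perfect. Otherwise Theorem~\ref{thm1} gives $c_i\leqslant2e(w-1)$. Dividing by $k=ew$ yields the corner.

The other corner, $(1,0)$, is the scheme of \cite{CGL}. It is the case $w=1$ on $2q-1$ players, with the surplus shares discarded. Tensor products of the two schemes, and padding of shares, give the rest of the region.
\end{proof}

Thus schemes that are optimal in the sense of \cite{FG} exist for every admissible threshold. At the same quantum cost, the general construction of \cite{FG} has $r_C\geqslant2$.

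\section{Beyond stabilizer encodings\label{sct6}}

We now show that the condition of Lemma~\ref{lma2} is asymptotically sufficient, for any encoding and any way of sharing the key. Groisman, Popescu and Winter \cite{GPW} showed that random unitaries erase the correlations of a fixed state at a rate given by its mutual information. Here we must protect \emph{all} inputs. Erasure of channels in diamond norm was studied in \cite{LW}, in a catalytic model, while our dealer acts on the secrets alone. The next lemma passes from the maximally entangled input to all inputs, at a cost that does not depend on the dimension.

For a linear map $\Theta$, let $J(\Theta)=(\mathrm{id}\otimes\Theta)(\dya\Phi)$, where $\ket\Phi$ is the normalized maximally entangled state of a reference and the input.

\begin{lemma}\label{lma5}
Let $M$ be a positive integer. Let $\Theta_a$ be finitely many differences of channels on a common input space, with $\sum_a\|J(\Theta_a)\|_1\leqslant M^{-2}$. There are input unitaries $O_1,\ldots,O_M$ such that
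\begin{equation}
\frac1M\sum_{j=1}^M\big\|(\mathrm{id}\otimes\Theta_a)(O_j\dya\psi O_j^\dagger)\big\|_1\leqslant\frac5{\sqrt M}
\end{equation}
for every $a$ and every state $\ket\psi$ of the input and a reference.
\end{lemma}

\begin{proof}
Let $d'$ be the input dimension, and define the positive operator
\[
\Gamma=d'\sum_a\big(\Tr_{\mathrm{out}}|J(\Theta_a)|\big)^T .
\]
Any vector can be written as $\ket\phi=\sqrt{d'}(F\otimes I)\ket\Phi$, and its marginal on the input is then $(F^\dagger F)^T$. Splitting $J(\Theta_a)$ into positive and negative parts gives
\begin{align}
\|(\mathrm{id}\otimes\Theta_a)(\dya\phi)\|_1&\leqslant d'\Tr\big[(F^\dagger F\otimes I)|J(\Theta_a)|\big]\notag\\
&\leqslant\langle\phi|I\otimes\Gamma|\phi\rangle .\label{eqn:gamma}
\end{align}

Let $\Pi$ project onto the eigenvalues of $\Gamma$ that exceed $1/M$. Since $\Tr\Gamma\leqslant d'/M^2$, the rank of $\Pi$ is at most $d'/M$. We can therefore choose the $O_j$ so that the $M$ projectors $O_j^\dagger\Pi O_j$ are mutually orthogonal. The numbers $x_j=\|\Pi O_j\ket\psi\|^2$ then sum to at most one.

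Put $\ket{\phi_j}=(I-\Pi)O_j\ket\psi$. For this vector the right side of \eqref{eqn:gamma} is at most $1/M$. Moreover $\|O_j\dya\psi O_j^\dagger-\dya{\phi_j}\|_1\leqslant2\sqrt{x_j}$, and $\|\Theta_a\|_\diamond\leqslant2$. So the $j$th term is at most $1/M+4\sqrt{x_j}$. By concavity the average is at most $1/M+4/\sqrt M$.
\end{proof}

\begin{theorem}\label{thm4}
Fix any encoding, and finite random variables $(K,C_1,\ldots,C_n)$ with $H(K|C_S)=0$ for all $S\in\AC$. Consider completions whose classical data are $m$ independent copies of these variables, together with a uniform $j\in\{1,\ldots,M\}$ that is added to the key and to every share.
\begin{enumerate}
\item[(a)] Suppose $H(K|C_S)>f(S)$ for all $S\in\IC$. Then for every $M$ and all large $m$, the unitaries can be chosen so that every $S\notin\AC$ is $(5/\sqrt M)$-hidden.
\item[(b)] Suppose $H(K|C_S)<f(S)$ for some $S\in\IC$. Then the error for $S$ is bounded below by a positive constant, whatever $m$, $M$ and the unitaries.
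\end{enumerate}
In particular, the infimum of the key rates attainable with arbitrarily small error is $\mu$.
\end{theorem}

\begin{proof}
Part (b) and the lower bound on the key rate follow from \eqref{eqn:conv} on dividing by $m$. For the upper bound on the key rate, take $K$ with entropy slightly above $\mu$, share it with any perfect classical scheme for $\AC$, and apply (a). The extra rate $(\log M)/m$ tends to zero.

We prove (a). Forbidden sets are hidden for any choice of unitaries. For each key string $\kappa$ of length $m$, draw $U_\kappa$ independently and uniformly from the shift-and-phase operators in dimension $d^m$.

Fix $S\in\IC$, and let $\rho=J(\NC_S)$, a state on $RQ_S$ with marginal $\rho_Q$ on $Q_S$. Let $p(\kappa,y)$ be the joint law of the key string and the classical shares of $S$. For an operator $\tau$ on $m$ copies of $RQ_S$, put
\[
Y_\kappa(\tau)=U_\kappa^T\,\tau\,(U_\kappa^T)^\dagger-\frac{I}{d^m}\otimes\Tr_R\tau ,
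\]
where $U_\kappa^T$ acts on the references. For Hermitian $\tau$ these random operators are independent and have mean zero. They satisfy $\|Y_\kappa(\tau)\|_1\leqslant2\|\tau\|_1$ and $\EE\Tr[Y_\kappa(\tau)^2]\leqslant\Tr\tau^2$.

Leave out $j$ for now, and let $\Theta_S=\MC_S-\RC_S$, where $\RC_S$ is the constant channel with output $\rho_Q^{\otimes m}\otimes\sum_yp(y)\dya y$. Then
\begin{equation}\label{eqn:choi}
\|J(\Theta_S)\|_1=\sum_yp(y)\Big\|\sum_\kappa p(\kappa|y)Y_\kappa(\rho^{\otimes m})\Big\|_1 .
\end{equation}

Fix $\gamma>0$ with $3\gamma<H(K|C_S)-f(S)$. Let $\Pi_1$ and $\Pi_2$ be the $\gamma$-typical projectors of $\rho^{\otimes m}$ and $\rho_Q^{\otimes m}$, and put $\tau=\Pi_2\Pi_1\rho^{\otimes m}\Pi_1\Pi_2$. Typicality and the gentle measurement lemma \cite{Wilde} give $\|\tau-\rho^{\otimes m}\|_1\to0$ and
\begin{align*}
\Tr\tau^2&\leqslant D^{-m(H(RQ_S)-\gamma)},\\
\rank\Pi_2&\leqslant D^{m(H(Q_S)+\gamma)} .
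\end{align*}
Let $p'(\kappa|y)=p(\kappa|y)$ when this is at most $D^{-m(H(K|C_S)-\gamma)}$, and let $p'(\kappa|y)=0$ otherwise. By the law of large numbers, the discarded pairs have total probability $o(1)$. Replacing $\rho^{\otimes m}$ by $\tau$ and $p(\kappa|y)$ by $p'(\kappa|y)$ therefore changes \eqref{eqn:choi} by $o(1)$, uniformly in the unitaries.

All the $Y_\kappa(\tau)$ are supported on one space of dimension $d^m\rank\Pi_2$. The Cauchy--Schwarz inequality and independence give, for each $y$,
\begin{align*}
\Big(\EE\Big\|\sum_\kappa &p'(\kappa|y)Y_\kappa(\tau)\Big\|_1\Big)^2\\
&\leqslant d^m\rank\Pi_2\sum_\kappa p'(\kappa|y)^2\Tr\tau^2\\
&\leqslant D^{-m(H(K|C_S)-f(S)-3\gamma)} .
\end{align*}
Thus $\EE\|J(\Theta_S)\|_1\to0$ for each of the finitely many $S\in\IC$. For large $m$, some choice of the $U_\kappa$ has $\sum_{S\in\IC}\|J(\Theta_S)\|_1\leqslant M^{-2}$.

Take the $O_j$ of Lemma~\ref{lma5}, and let the dealer apply $U_\kappa O_j$. A constant channel is unchanged by $O_j$. So the channel to $S$ differs from a constant one by
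\[
\frac1M\sum_j\Theta_S(O_j\,\cdot\,O_j^\dagger)\otimes\dya j .
\]
The diamond norm of this map is attained on a pure state, and it is at most $5/\sqrt M$ by Lemma~\ref{lma5}.
\end{proof}

Asymptotically, then, the classical cost depends on the encoding only through the numbers $f(S)$.

\section{Examples\label{sct7}}

\subsection{The $[[n,n-2,2]]_2$ codes}

Let $n\geqslant4$ be even, and take the stabilizer generated by $X^{\otimes n}$ and $Z^{\otimes n}$. The authorized sets are those with at least $n-1$ players. Identify the two label bits of each carrier with an element of $\FF_4$. Then $\Sigma$ is the line spanned by $(1,\ldots,1)$, and $\Sigma^\perp$ consists of the vectors whose entries sum to zero. So $L$ is a space of dimension $k=n-2$ over $\FF_4$, and each $G(S)$ is an $\FF_4$-subspace.

Identify $L$ with $\FF_{4^k}$ linearly over $\FF_4$, and use \eqref{eqn:single} with $t=k-1$. For $g\neq0$ the elements $g,\alpha g,\ldots,\alpha^{k-1}g$ span $L$ over $\FF_4$, so they do not all lie in a proper $G(S)$. By Lemma~\ref{lma3} this is a perfect scheme for a single secret, with one qubit and $2(n-3)$ bits per player. It meets \eqref{eqn:sharelow}. These are the parameters that \cite{FG} reached for specific $n$, now obtained for all even $n$.

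For $n=4$, the plane $L=\FF_4^2$ contains five lines. The intermediate sets are the pairs of players. Their information groups are the three lines spanned by the classes of $(1,1,0,0)$, $(1,0,1,0)$ and $(1,0,0,1)$. These span $L$, so the method of \cite{Gheorghiu} uses a 4-bit key and at least 4 bits per player.

Instead take $m=t=1$, and let $\Lambda$ have the fourth line as its kernel and the fifth as its image. Condition \eqref{eqn:crit} then has no nonzero solution for any unauthorized set. The key and each classical share have 2 bits, and both values are optimal. A factor of two is the largest possible gain in key rate, since Lemma~\ref{lma1}(ii) gives $\mu\geqslant k$ whenever $\IC\neq\emptyset$.

\subsection{A code that needs blocks}

Start from the $[[5,1,3]]_2$ code stabilized by the cyclic shifts of $XZZXI$. Up to phases, its logical $X$, $Y$ and $Z$ are represented by the cyclic shifts of $ZIIZX$, $IZZIY$ and $YIIYZ$, respectively. Each thus has a representative of weight three that acts as $Z$ on the fifth qubit.

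Copy that qubit in the computational basis onto a sixth one. The three representatives remain valid. Their supports are now unauthorized, since a nontrivial element of $\Sigma^\perp$ on such a support must act as $Z$ on the fifth qubit, and is therefore unique. So each of $X$, $Y$ and $Z$ can be measured by some intermediate set.

In a perfect completion with $m=1$, the average $\TC=\EE[U_K\,\cdot\,U_K^\dagger]$ must then be a constant channel. This needs 2 bits of key \cite{AMTW}. But $\mu=1$, and Theorem~\ref{thm1}(a) protects \emph{two} secrets with 2 bits. Blocks are therefore necessary in general to reach the optimal key rate.

\subsection{The amplitude damping encoding}

Let $V\ket0=\ket{00}$ and $V\ket1=(\ket{01}+\ket{10})/\sqrt2$, with one qubit for each of two players. Purity gives $f(\{1\})+f(\{2\})=2$, so $\mu=1$ by symmetry. By Theorem~\ref{thm4}, the optimal key rate with vanishing error is one bit.

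Each player's channel is an amplitude damping channel that is injective as a linear map, and so are its tensor powers. Exact hiding thus forces the average $\TC$ to be constant, which costs two bits per secret at every block length \cite{AMTW}. The error in Theorem~\ref{thm4} therefore cannot be set to zero for general encodings.

\section{Conclusion and open questions\label{sct8}}

The key needed to remove the intermediate structure is set by the best-informed unauthorized set alone. For stabilizer codes, the rate $\mu$ is reached with perfect security by a Pauli twirl built from a rank-metric code. Random elements of $\Sigma^\perp$ then distribute the key. The resulting shares are optimal for every threshold, and optimal in the worst case over codes with one qudit per player. For general encodings the same key rate is optimal when the error is allowed to vanish asymptotically.

We have not determined the best share rates of each individual code. With one qudit per player and $\mu=2k-1$, the optimal largest share rate lies between $2k-1$ and $4k-2$. The embedding \eqref{eqn:embed} and Theorem~\ref{thm4} tie its exact value to the classical problem of optimal share sizes.

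Two further questions remain. One is the minimum key for a single secret, which can be larger than $\mu$ and smaller than $2r+s$ in our examples. The other is an efficient choice of unitaries for non-stabilizer encodings, since Theorem~\ref{thm4} proves only that suitable ones exist.

\end{document}
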